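# The K-User Gaussian Interference Channel with and without a Potent Relay: Exact Sum Capacity in Strong Interference

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the symmetric $K$-user complex Gaussian interference channel, either alone or aided by a relay of unlimited power, called a potent relay. For two users, the capacity in strong interference is known in both cases. For three or more users, the interfering signals can be aligned, and the sum capacity has been known only approximately, outside an outage set of channel gains. We determine it exactly when the cross gain exceeds an explicit constant and lies outside a strip around the real axis. Without a relay, at signal-to-noise ratio $P\ge1$ and cross gain $a$ with $|a|^2\ge256(K-1)$ and $|\mathrm{Im}\,a|\ge1$, the sum capacity is
$$K\min\Big\{\log(1+P),\ \tfrac12\log\Big(|a|^2P+\frac{1+P}{K-1}\Big)\Big\}.$$
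The same formula holds on explicit intervals of real gains, and a similar formula holds with a potent relay. A single real lattice with joint decoding achieves these rates. The converse holds for arbitrary codes and every relay power. It rests on a new entropy inequality for sums of codewords. At high SNR, the results also give the exact threshold of very strong interference for $K$ users.

## I. Introduction

A receiver in strong interference can decode the unwanted message at no cost beyond a multiple access constraint. This observation gives the capacity of the two-user Gaussian interference channel in that regime [2]–[4]. Tian and Yener [1] carried it over to the Gaussian interference relay channel (GIFRC) with a *potent* relay, one whose power is unlimited. Their result is also an upper bound for every finite relay power.

With three or more users, decoding every message is wasteful. If all sources use one lattice, a receiver can decode the sum of the interfering codewords instead [5], [6]. For the symmetric channel, this idea led to a sufficient condition for very strong interference [6] and to the generalized degrees of freedom [7]. It also led to the closest earlier result, by Ordentlich, Erez and Nazer [8]. They found the sum capacity of the real channel to within a constant gap, outside an outage set of gains, where the gap grows as the outage set shrinks. Some exceptional set is unavoidable, since rational gains lose degrees of freedom [9]. To our knowledge, exact results for this channel have been confined to noisy interference [10], very strong interference, and isolated gains such as $a=1$.

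Two obstacles stand in the way of an exact result between these regimes. The first is that lattice alignment is sensitive to the arithmetic of the gains. The second lies in the converse. The sum of $K-1$ lattice codewords has $\log(K-1)$ more entropy per complex symbol than one codeword, and a receiver pays for this excess. One must show that no code can avoid the payment.

On the achievability side, we use a generic *real* lattice in $\mathbb C^n$ and decode the desired codeword jointly with the interference sum. Such a lattice is not closed under complex multiplication, so a phase offset between the direct and cross links removes the arithmetic obstruction. Treating complex signals as real vectors is an idea of Cadambe, Jafar and Wang [11]. The quadratic form in our rate expression comes from compute-and-forward [8], [12], and joint decoding of structured codes is studied in [13].

For the converse, we show that the excess $\log(K-1)$ is unavoidable, up to the non-Gaussianity of the channel output, which costs rate by itself. Tao [14] proved an asymptotic entropy inequality of this type for one discrete variable. Here the constant is needed in every coordinate of a high-dimensional code, with no error term. The proof uses a coupling, Talagrand's inequality [17] and reverse hypercontractivity [18]. The use of the last two tools in multiuser converses goes back to [15] and [16].

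Section II gives the model. Section III presents the achievable rate, and Section IV the upper bound. Section V combines them to obtain the sum capacity. Section VI gives numerical examples, and Section VII concludes.

## II. System Model

### A. The K-User Symmetric GIFRC

There are $K\ge3$ source–destination pairs and one relay. Put $m=K-1$. The received signals are

$$Y_k=X_k+a\sum_{j\ne k}X_j+h_RX_R+Z_k,\qquad Y_R=g\sum_{j=1}^KX_j+Z_R. \tag{1}$$

The gains $a$, $g$ and $h_R\neq0$ are complex, and the noises are independent $\mathcal{CN}(0,1)$. Source $k$ maps an independent uniform message to a codeword of power at most $P$. The relay has power $P_R$, and its input depends on its past observations.

Let $C_\Sigma(P_R)$ be the sum capacity under vanishing average error probability. The sum capacity with a potent relay is $C_\Sigma(\infty)=\lim_{P_R\to\infty}C_\Sigma(P_R)$. Setting $g=0$ gives the interference channel without a relay. Logarithms are natural.

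The results are stated in terms of

$$\Gamma_1=1+P(1+|g|^2),\qquad \Gamma=\Gamma_1+mP(|a|^2+|g|^2)+mP^2|g|^2|a-1|^2, \tag{2}$$

$$c=\frac{\sqrt{\Gamma/m}}{\Gamma_1},\qquad \xi=\frac{P(a+|g|^2)}{\Gamma_1},\qquad \mu=\min_{z\in\mathbb Z^2\setminus\{0\}}\big(|z_1+\xi z_2|^2+c^2z_2^2\big). \tag{3}$$

Thus $\log\Gamma_1$ is the interference-free rate of one user with a potent relay. Note that $\mu\le1$.

### B. Notation and Known Inequalities

For random vectors in $\mathbb C^n$, write $\langle U,U'\rangle=\frac1n\mathbb E\,\mathrm{Re}(U^\dagger U')$ and $\|U\|^2=\langle U,U\rangle$. Entropies, mutual informations and divergences are divided by $n$. Let $d$ be the quadratic Wasserstein distance in the norm $\|\cdot\|$. We write $D(U|C\,\|\,\cdot)$ for the conditional divergence, averaged over $C$. The letters $W,W^*$ denote standard complex Gaussian vectors, independent of all variables introduced before them.

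We use four facts.

**(F1)** For any function $\phi$,
$$h(U|C)=\log(\pi v)+\|U-\phi(C)\|^2/v-D\big(U|C\,\|\,\mathcal{CN}(\phi(C),v)\big).$$

**(F2)** Talagrand's inequality [17] states that $d(U,\mathcal{CN}(0,v))^2\le v\,D(U\|\mathcal{CN}(0,v))$. In particular,
$$\|\mathbb E[U|C]-\phi(C)\|^2\le v\,D\big(U|C\,\|\,\mathcal{CN}(\phi(C),v)\big).$$

**(F3)** By convexity of divergence, $D(U+\sqrt sW\,\|\,U'+\sqrt sW)\le\|U-U'\|^2/s$.

**(F4)** Let $\zeta_1,\zeta_2$ be independent standard Gaussian vectors, let $\zeta=(\zeta_1+\zeta_2)/\sqrt2$, and let $f>0$. Borell's reverse hypercontractive inequality [18], with exponents $1/2$ and $0$, states that
$$2\log\mathbb E\sqrt{f(\zeta)}\le\mathbb E\log\mathbb E[f(\zeta)|\zeta_1].$$

## III. Lattice Codes and an Achievable Sum Rate

*Theorem 1:* For all channel parameters,

$$C_\Sigma(\infty)\ge K\log\big(\Gamma_1\min\{\mu,c\}\big). \tag{4}$$

If $g=0$, this rate is achievable with a silent relay.

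*Proof:* See Appendix A. ∎

*Remark 1:* Each destination decodes a pair of lattice points: its own codeword and the sum of the others. The constraint involving $c$ comes from errors in two linearly independent lattice directions. The constraint involving $\mu$ comes from errors in which both points move by integer multiples of one lattice vector. Only the second constraint depends on arithmetic.

## IV. A Sum Rate Upper Bound in Strong Interference

*Theorem 2:* Suppose that

$$P\ge1,\qquad |a|^2\ge256(K-1)+3|g|^2. \tag{5}$$

Then, for every relay power,

$$C_\Sigma(P_R)\le\frac K2\log\frac{\Gamma}{K-1}. \tag{6}$$

*Proof:* **Reduction.** Give the relay's observation to all destinations. They can then remove $h_RX_R$, so we drop this term from $Y_k$. Define
$$I_k=I(X_k;Y_k,Y_R),\qquad r_k=I\big(X_k;X_k+W/\sqrt{1+|g|^2}\big).$$
The quantity $r_k$ is the value of $I_k$ when the other inputs are known. By Fano's inequality, $R_k\le I_k+o(1)$ and $R_k\le r_k+o(1)$. It is therefore enough to prove

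$$\frac1K\sum_{k=1}^K(I_k+r_k)\le\log(\Gamma/m) \tag{7}$$

for independent, finitely valued inputs in every dimension.

We may assume that each input has mean zero and power exactly $P$. Indeed, subtracting the means changes no mutual information. We can then append one coordinate in which each source spends its remaining energy with an independent random sign. This does not decrease the unnormalized informations, and it changes $n$ only to $n+1$.

Put $p=64m$ and multiply all inputs and noises by $\sqrt{p/P}$. From now on,
$$\|X_k\|^2=p\ge128,\qquad |a|^2\ge4p+3|g|^2,$$
and the noises have variance $p/P$. Define

$$\kappa=1-\frac1m,\qquad \nu=1-\frac\kappa p,\qquad \alpha=1+\frac1{mp},\qquad v=\alpha p\nu. \tag{8}$$

**The interference at one destination.** Fix $k$ and let $S=\sum_{j\ne k}X_j$. Let $\Delta_k$ be the divergence of $(Y_k,Y_R)$ from its law under i.i.d. proper Gaussian inputs of the same power. The two laws have the same second moments when averaged over coordinates. Hence

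$$I_k=\log\Gamma-\Delta_k-I(S;T), \tag{9}$$

where $T$ is $S$ plus Gaussian noise of variance $t=p/\big(P(|a|^2+|g|^2)\big)$. Our task is to show that, on average, $I(S;T)$ is at least $r_j+\log m-\Delta_k$.

Draw $S'$ from the conditional law of $S$ given $T$, independently of the inputs given $T$. Put $\tau=\|S-\mathbb E[S|T]\|^2$. Then $(S',T)$ has the same law as $(S,T)$, and

$$\|S'-S\|^2=2\tau,\qquad \langle S'-S,S\rangle=-\tau. \tag{10}$$

Now fix $j\ne k$ and let $B=S-X_j$.

*Lemma 1:* $I(S;T)\ge r_j+I(B;S')+(2-2/p)\tau$.

The proof is in Appendix B.

**A coupling.** It remains to compare $I(B;S')$ with $\log m$. Let $N_k$ be $X_k/a$ plus independent Gaussian noise of variance $1-p/|a|^2$, so that $\|N_k\|=1$. The noise in $Y_k/a$ has variance $p/(P|a|^2)\le1-p/|a|^2$. Thus $S+N_k$ is a degraded version of $Y_k$, and data processing gives

$$D\big(S+N_k\,\|\,\mathcal{CN}(0,mp+1)\big)\le\Delta_k. \tag{11}$$

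We construct a copy of $S+N_k$ in which the noise term is correlated with $B$. Let

$$G=\frac{B-\kappa S'}{p}+\sqrt\nu\,W. \tag{12}$$

For each of the finitely many values of $S'$, take a Wasserstein-optimal coupling between the conditional law of $G$ and the law of $N_k$. Use it to generate $N'$ from $(S',G)$. Then $N'$ is independent of $S'$, so
$$Y'=S'+N'$$
has the same law as $S+N_k$. Define
$$V=(S',G,N'),\qquad F=N'-G,\qquad \tilde B=\mathbb E[B|V]-\kappa Y',\qquad \beta=\langle S'-S,B\rangle,$$
together with three nonnegative quantities,
$$\delta_1=D\big(Y'|B\,\|\,\mathcal{CN}(\alpha B,v)\big),\qquad \delta_2=D\big(G|S'\,\|\,\mathcal{CN}(0,1)\big),\qquad \delta_3=I(B;V|Y').$$

*Lemma 2:*
$$I(B;S')\ge\log m-\Delta_k+\frac{2\beta}{p}+\delta_1+\delta_2+\delta_3-\frac{2\|F\|\,\|\tilde B\|}{p\nu}.$$

The proof is in Appendix C.

The last term is the only error. The next lemma bounds it through the $\delta$'s and $\tau$. For each user $i$, let
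$$\varepsilon_i=d\big(X_i+W/\sqrt\nu,\ \mathcal{CN}(0,p+1/\nu)\big).$$

*Lemma 3:* For each pair $j\ne k$,

$$\|F\|\le\sqrt{\delta_2}+\frac{\varepsilon_k}{2\sqrt p}, \tag{13}$$

$$\varepsilon_j\le\sqrt{\alpha p\delta_1/\nu}+\|F\|/\nu+\sqrt{2\tau}, \tag{14}$$

$$\|\tilde B\|^2\le8.7\sum_{i\ne j,k}\varepsilon_i^2+4p\delta_1+2p\delta_3. \tag{15}$$

The proof is in Appendix D.

**Averaging.** Average over all ordered pairs $(k,j)$ with $j\neq k$. From here on, $\delta_1,\delta_2,\delta_3,\tau$ denote averages. Let $f,b,\varepsilon$ be the root mean squares of $\|F\|,\|\tilde B\|,\varepsilon_j$, and put
$$\Theta^2=\delta_1+\delta_2+\delta_3+\tau.$$

For fixed $k$, the vectors $B$ sum to $(m-1)S$ as $j$ varies. By (10), the average of $\beta$ is therefore $-\kappa\tau$. Combine (9) with Lemmas 1 and 2. The terms $\Delta_k$ cancel, and $2-4/p\ge1$, so

$$\frac1K\sum_k(I_k+r_k)\le\log\frac\Gamma m-\Theta^2+\frac{2fb}{p\nu}. \tag{16}$$

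By Minkowski's inequality, (13) and (14) also hold for the root mean squares. Substitute (13) into (14), and use $p\ge128$, $\nu\ge127/128$ and $\alpha\le257/256$. This gives
$$\varepsilon/\sqrt p\le1.053\sqrt{\delta_1}+0.094\sqrt{\delta_2}+0.131\sqrt\tau,$$
and then, by (13),
$$f\le0.527\sqrt{\delta_1}+1.047\sqrt{\delta_2}+0.066\sqrt\tau.$$
The Cauchy–Schwarz inequality yields $\varepsilon^2\le1.14\,p\,\Theta^2$ and $f\le1.18\,\Theta$. By (15),
$$b^2\le\big(8.7\cdot1.14\,(m-1)+4\big)p\,\Theta^2\le10mp\,\Theta^2\le(0.4\,p\,\Theta)^2.$$
Hence $2fb/(p\nu)\le0.96\,\Theta^2$, and (16) implies (7). ∎

*Remark 2:* Some lower bound on $|a|$ beyond $|a|\ge1$ is needed. Take $g=0$ and $a=i$. If all sources send real symbols, the interference is purely imaginary, and each user achieves $\frac12\log(1+2P)$. The resulting sum rate exceeds the right side of (6). The constant 256 has not been optimized.

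## V. Sum Capacity in Strong Interference

*Theorem 3:* Suppose that (5) holds and that

$$\mu\ge\min\{1,c\}. \tag{17}$$

Then

$$C_\Sigma(\infty)=K\min\Big\{\log\Gamma_1,\ \frac12\log\frac{\Gamma}{K-1}\Big\}. \tag{18}$$

If $g=0$, (18) is the sum capacity without a relay. Condition (17) holds in each of the following cases:

1. $c\ge1$.
2. $c<1$ and $(\mathrm{Im}\,\xi)^2\ge c(1-c)$.
3. $\frac14\le c<1$ and $\mathrm{dist}(\xi,\mathbb Z)^2\ge c(1-c)$.

In particular, it holds whenever $|\mathrm{Im}\,a|\ge1+|g|^2/2$.

*Proof:* **Converse:** Use Theorem 2 and the bound $R_k\le r_k+o(1)\le\log\Gamma_1+o(1)$.

**Achievability:** Under (17), $\min\{\mu,c\}=\min\{1,c\}$. Since $c\,\Gamma_1=\sqrt{\Gamma/m}$, Theorem 1 gives (18).

To check (17), note that vectors with $z_2=0$ contribute at least 1 in (3). Vectors with $z_2\neq0$ contribute at least $z_2^2\big((\mathrm{Im}\,\xi)^2+c^2\big)$, which settles cases 1 and 2. In case 3, vectors with $|z_2|\ge2$ contribute at least $4c^2\ge c$. Those with $|z_2|=1$ contribute at least $\mathrm{dist}(\xi,\mathbb Z)^2+c^2\ge c$.

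Finally, $P\ge1$ gives $|\mathrm{Im}\,\xi|\ge|\mathrm{Im}\,a|/(2+|g|^2)$. The last condition thus gives $(\mathrm{Im}\,\xi)^2\ge\frac14\ge c(1-c)$. ∎

*Remark 3:* For $K=2$, the right side of (18) is the sum capacity of [1, Theorem 5] for symmetric gains, written per complex symbol.

*Remark 4:* For real $a$ and $g$, one complex channel use is two real ones. Theorem 3 then applies to the real channel with all rates halved, and case 3 gives intervals of gains on which the sum capacity is exact. For $g=0$ and rational $a$, the degrees of freedom are strictly less than $K/2$ [9], so (17) cannot simply be omitted. For $g=0$ and any fixed nonreal $a$, we have $c\to0$ as $P\to\infty$, so case 2 applies at all sufficiently high SNR.

For the next two results, we recall the two-user bound of [1], [3]. Let $|a|\ge1$ and reveal all messages except those of users $j$ and $k$. Destination $k$ receives $X_j$ at least as strongly as destination $j$ does, so

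$$R_j+R_k\le\log\Gamma_2,\qquad \Gamma_2=\Gamma_1+P(|a|^2+|g|^2)+P^2|g|^2|a-1|^2. \tag{19}$$

*Proposition 1 (very strong interference):* Let $g=0$, $|a|\ge1$ and $P\ge256(K-1)$. The sum capacity equals $K\log(1+P)$ if and only if

$$|a|^2\ge\frac{1+P}{P}\Big(1+P-\frac1{K-1}\Big). \tag{20}$$

*Proof:* Inequality (20) says that $c\ge1$, so it is sufficient by Theorem 1. Suppose it fails. If $|a|^2\ge256(K-1)$, apply Theorem 2. Otherwise $|a|^2<P$, so $\Gamma_2<(1+P)^2$ and (19) applies. ∎

For $K=2$, (20) is Carleial's condition $|a|^2\ge1+P$ [2]. As $K\to\infty$, it tends to the sufficient condition $|a|^2\ge(1+P)^2/P$ of [6]. Sufficiency of (20) also follows from the compute-and-forward rate [12]. The new part is necessity.

*Proposition 2:* Let $P\ge1$ and $|a|\ge1$, and assume (17). Then $C_\Sigma(\infty)/K$ exceeds $1/K$ times the right side of (18) by at most $\frac12\log3$, and is never smaller.

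*Proof:* The lower bound is Theorem 1. For the upper bound, use $R_k\le\log\Gamma_1$ and (19). Since $\Gamma/m\ge\Gamma_2-\Gamma_1$,
$$\frac{\Gamma_2}{\Gamma/m}\le1+\frac{\Gamma_1}{P(|a|^2+|g|^2)}\le3. \qquad ∎$$

## VI. Numerical Results

The table lists rates per user, in bits, for $K=3$ and $P=40$ dB. The last row uses a potent relay. The third column is the rate of Gaussian codebooks when each destination decodes all messages, as in the two-user scheme.

| $a$ | $g$ | Decode all messages | Capacity (18) | Two-user bound (19) |
|---|---|---|---|---|
| $30i$ | $0$ | 8.0341 | 11.5511 | 11.5515 |
| $60i$ | $0$ | 8.7006 | 12.5508 | 12.5509 |
| $30i$ | $0.01$ | 8.3676 | 12.0513 | 12.0515 |

Alignment gains more than three bits per user in each row. The capacity lies only slightly below the two-user bound. Theorem 2 shows that this small remaining gap cannot be closed by any code.

## VII. Conclusion

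We have found the exact sum capacity of the symmetric $K$-user Gaussian interference channel in strong interference, with and without a potent relay. The result holds when the cross gain satisfies (5) and the lattice condition (17), which can fail only near the real axis. A single lattice is optimal, and the entropy excess $\log(K-1)$ of its sums is a property of all good codes.

The results do not cover asymmetric gains or weak interference. For cross gains with $|a|\ge1$ below the threshold (5), we obtain only the constant gap of Proposition 2. When $g\ne0$ and the relay power is finite, (18) is only an upper bound.

## Appendix A: Proof of Theorem 1

Suppose first that every destination is given $Y_R$ and the relay is silent. Destination $k$ observes $\mathbf y=H\mathbf x+\mathbf z$, where $\mathbf x$ is the $2\times n$ matrix with rows $X_k$ and $S=\sum_{j\neq k}X_j$, and
$$H=\begin{pmatrix}1&a\\ g&g\end{pmatrix}.$$
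Let $Q=\mathrm{diag}\big(\frac1P,\frac1{mP}\big)+H^\dagger H$. Direct calculation gives $Q_{11}=\Gamma_1/P$ and
$$z^\dagger Qz=Q_{11}\big(|z_1+\xi z_2|^2+c^2|z_2|^2\big),\qquad \det Q=(cQ_{11})^2.$$

We may assume that the right side of (4) is positive. Choose $\sigma^2<P$ and $\epsilon>0$ such that

$$\sigma^2Q_{11}\min\{\mu,c\}>1+\epsilon. \tag{21}$$

It suffices to achieve the rate $\log(P/\sigma^2)$ for each user.

*Codebooks:* Let $\Lambda$ be a Haar-random real lattice in $\mathbb C^n=\mathbb R^{2n}$, with $n\geq2$ and covolume $\mathcal V=(\pi e\sigma^2)^n$. The mean value theorems of Siegel [19] and Rogers [20] state that, for nonnegative measurable $\phi$,

$$\mathbb E\sum_{\lambda\in\Lambda\setminus\{0\}}\phi(\lambda)=\frac1{\mathcal V}\int\phi,\qquad \mathbb E\sum_{\lambda_1,\lambda_2}\phi(\lambda_1,\lambda_2)=\frac1{\mathcal V^2}\iint\phi. \tag{22}$$

The second sum runs over pairs of lattice vectors that are linearly independent over $\mathbb R$.

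Let $u_1,\dots,u_K$ be independent and uniform modulo $\Lambda$, and let $\mathcal B$ be the ball of radius $\sqrt{nP}$. The codebook of user $k$ is $(\Lambda+u_k)\cap\mathcal B$. Its size $M_k$ has mean
$$M=\mathrm{vol}(\mathcal B)/\mathcal V=\exp\big(n\log(P/\sigma^2)-o(n)\big).$$
By (22), $\mathbb E\,M_k(M_k-1)=M^2$. Thus $M_k$ has variance $M$, and $M_k\ge M/2$ with probability tending to one.

*Decoding:* Destination $k$ computes $\hat{\mathbf x}=Q^{-1}H^\dagger\mathbf y$. It looks for a unique matrix $\mathbf x'$, with rows in $\Lambda+u_k$ and $\Lambda+\sum_{j\ne k}u_j$, such that

$$\|Q^{1/2}(\mathbf x'-\hat{\mathbf x})\|_{\rm op}^2\le n(1+\epsilon). \tag{23}$$

*Error analysis:* Sum the error probability over all tuples of codewords, and average over the shifts $u_k$. The result is $M^K$ times the error probability when the inputs are independent, uniform on $\mathcal B$, and independent of $\Lambda$. We bound this latter probability.

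Let $E=Q^{1/2}(\mathbf x-\hat{\mathbf x})$. By the law of large numbers, $\frac1nEE^\dagger$ tends to the identity in probability. So the true matrix passes the test (23) with probability tending to one.

A false candidate differs from $\mathbf x$ by rows $\lambda_1,\lambda_2\in\Lambda$, not both zero. A ball of squared radius $ns$ in $\mathbb C^n$ has volume at most $(\pi es)^n$. There are two cases.

* *Independent rows.* Each row of $Q^{1/2}(\mathbf x'-\hat{\mathbf x})$ must lie in a ball of squared radius $n(1+\epsilon)$. The map $Q^{1/2}$ multiplies volume by $(\det Q)^n$. By (22), the expected number of such candidates is at most $\big((1+\epsilon)^2/(\sigma^4\det Q)\big)^n$.

* *Dependent rows.* Then $(\lambda_1,\lambda_2)=(z_1\lambda,z_2\lambda)$ for some nonzero $z\in\mathbb Z^2$ and nonzero $\lambda\in\Lambda$. Project (23) onto the direction $Q^{1/2}z$. This confines $\lambda$ to a ball of squared radius $n(1+\epsilon)/z^\dagger Qz$. The expected number of such candidates is at most $\sum_{z\ne0}\big((1+\epsilon)/(\sigma^2z^\dagger Qz)\big)^n$.

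Both bounds tend to zero by (21). For the second, all ratios are bounded away from one, and the series converges for $n=2$.

By Markov's inequality, some realization has $M_k\ge M/2$ for all $k$ and vanishing average error. Passing to random subsets of size $\lfloor M/2\rfloor$ preserves the expected average error. When $g=0$, the decoder does not use $Y_R$, which proves the last claim of the theorem.

*The relay:* Following [1, Proposition 1], we deliver $Y_R$ in a small fraction of the time. The relay rounds the real and imaginary parts of its $n$ samples to multiples of $\rho$. With high probability, the result lies in a fixed set of size $e^{nC_\rho}$, where $C_\rho$ is finite.

The relay broadcasts the index during $\eta n$ further channel uses, while the sources are silent. For any fixed $\rho,\eta>0$, this is reliable once $P_R$ is large enough. Rounding changes $E$ by $O(\rho\sqrt n)$ in norm, so the true matrix still passes (23) when $\rho$ is small. The counts of false candidates are unchanged. Letting $\eta\to0$ proves (4). ∎

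## Appendix B: Proof of Lemma 1

Let $\mathbf X=(X_i)_{i\ne k}$. The Markov chain $\mathbf X\to T\to S'$ gives
$$I(S;T)=I(\mathbf X;S')+I(\mathbf X;T|S').$$

We have $\|T-S\|^2=\|T-S'\|^2=t$. By (10) and the parallelogram law, $\|T-(S+S')/2\|^2=t-\tau/2$. Since $h(T|S')=\log(\pi et)$,
$$I(\mathbf X;T|S')\ge-\log\Big(1-\frac\tau{2t}\Big)\ge\frac\tau{2t}.$$

Let $\mathbf X^-$ be $\mathbf X$ with $X_j$ removed. By independence of the inputs,
$$I(\mathbf X;S')\ge I(B;S')+I(X_j;S',\mathbf X^-).$$

The vector $S'-B$ estimates $X_j$ with mean square error $2\tau$. In the rescaled units, $r_j=I(X_j;X_j+W/\sqrt s)$ with $s=P(1+|g|^2)/p$. Therefore
$$r_j\le I(X_j;S',\mathbf X^-)+I(X_j;X_j+W/\sqrt s\,|\,S',\mathbf X^-)\le I(X_j;S',\mathbf X^-)+\log(1+2s\tau).$$

Together these give $I(S;T)\ge r_j+I(B;S')+\big(\frac1{2t}-2s\big)\tau$. Finally,
$$\frac1{2t}-2s=\frac Pp\Big(\frac{|a|^2+|g|^2}2-2(1+|g|^2)\Big)\ge\frac{2p-2}p. \qquad ∎$$

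## Appendix C: Proof of Lemma 2

We have $\|S'\|^2=mp$, $\|B\|^2=(m-1)p$ and $\langle S',B\rangle=(m-1)p+\beta$. From (12),

$$\|G\|^2=1-\frac{2\kappa\beta}{p^2},\qquad \langle G,B\rangle=\kappa-\frac{\kappa\beta}p,\qquad \langle G,S'\rangle=\frac\beta p. \tag{24}$$

The constants in (8) satisfy
$$\alpha(m-1)p=(m-1)p+\kappa,\qquad v=mp+1-\alpha^2(m-1)p,\qquad \frac{mp+1}v=\frac m\nu.$$
Since $Y'=S'+G+F$ and $\|Y'\|^2=mp+1$, it follows that

$$\|Y'-\alpha B\|^2=v-2\alpha\big(\nu\beta+\langle F,B\rangle\big). \tag{25}$$

The vector $F$ is a function of $V$, so $\langle F,B\rangle=\kappa\langle F,Y'\rangle+\langle F,\tilde B\rangle$. Also, $\langle N',S'\rangle=0$ and $\|N'\|=1$. By (24),
$$\langle F,Y'\rangle=-\langle G,S'\rangle+\tfrac12\big(\|F\|^2+1-\|G\|^2\big)=\tfrac12\|F\|^2-\frac{\nu\beta}p.$$
Substituting into (25) gives
$$\frac{\|Y'-\alpha B\|^2}{v}=1-\frac{2\nu\beta}p-\frac{\kappa\|F\|^2+2\langle F,\tilde B\rangle}{p\nu}.$$

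By (11), $h(Y')\ge\log\big(\pi e(mp+1)\big)-\Delta_k$. Applying (F1) to $h(Y'|B)$, we obtain

$$I(B;Y')\ge\log\frac m\nu-\Delta_k+\delta_1+\frac{2\nu\beta}p-\frac{2\|F\|\|\tilde B\|}{p\nu}. \tag{26}$$

Since $h(G|S',B)=\log(\pi e\nu)$, (F1) and (24) also give

$$I(B;G|S')=-\log\nu-\frac{2\kappa\beta}{p^2}-\delta_2. \tag{27}$$

The vector $N'$ is generated from $(S',G)$. Expanding $I(B;V)$ in two ways,
$$I(B;S')+I(B;G|S')=I(B;Y')+\delta_3.$$
Insert (26) and (27), and use $\nu+\kappa/p=1$. ∎

## Appendix D: Proof of Lemma 3

*Proof of (13):* In law, $N_k$ is $(X_k+W/\sqrt\nu)/a$ plus independent Gaussian noise of variance $1-(p+1/\nu)/|a|^2\ge0$. Hence
$$d\big(N_k,\mathcal{CN}(0,1)\big)\le\varepsilon_k/|a|\le\varepsilon_k/(2\sqrt p).$$
Apply (F2) to $G$ given $S'$, and then the triangle inequality.

*Proof of (14):* Since $\nu+1/p=\alpha$, (12) gives
$$Y'-\alpha B=\nu\big(X_j+W/\sqrt\nu\big)+\nu(S'-S)+F.$$
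By convexity of divergence and (F2), the left side is within distance $\sqrt{v\delta_1}$ of $\mathcal{CN}(0,v)$. Moreover, $v=\nu^2(p+1/\nu)$. Divide by $\nu$, and use (10) and the triangle inequality.

*Proof of (15):* Put $w=v/\alpha^2$ and $s=w/4$. Let $B^*=B+\sqrt w\,W^*$ and $U=(Y'/\alpha,B^*)$. For $x\in\mathbb C^n$, let $\gamma_x$ be the law of $(x,x)+\sqrt w\,\zeta$, where $\zeta$ is standard Gaussian in $\mathbb C^{2n}$. Then $D(U|B\,\|\,\gamma_B)=\delta_1$. Let $\gamma$ be the mixture of $\gamma_x$ over $x\sim\mathcal{CN}(0,(m-1)p)$, and let
$$\delta_0=D\big(B+\sqrt sW\,\|\,\mathcal{CN}(0,(m-1)p+s)\big).$$

We first show that

$$D(U\|\gamma)\le\delta_0+2\delta_1. \tag{28}$$

Take any positive $\phi$ with bounded logarithm. The variational formula for divergence, applied conditionally on $B$ to $\frac12\log\phi$, gives
$$\mathbb E\log\phi(U)\le2n\delta_1+2\,\mathbb E\log\int\sqrt\phi\,d\gamma_B.$$

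Write $\zeta=(\zeta_1+\zeta_2)/\sqrt2$ and apply (F4) to the last term. By Jensen's inequality, the resulting bound only increases if we condition on one component of $\zeta_1$ alone, namely its component along $(1,1)/\sqrt2$. Call this component $W$. Then
$$(B,B)+\sqrt w\,\zeta=(B+\sqrt sW,\ B+\sqrt sW)+\zeta',$$
where $\zeta'$ is Gaussian and independent of $(B,W)$. With $\Phi(x)=\mathbb E\,\phi\big((x,x)+\zeta'\big)$, we obtain
$$\mathbb E\log\phi(U)\le2n\delta_1+\mathbb E\log\Phi(B+\sqrt sW)\le2n\delta_1+n\delta_0+\log\int\phi\,d\gamma.$$
The last step is the variational formula again. Taking the supremum over $\phi$ proves (28).

Under $\gamma$, the conditional law of $B^*$ given $Y'$ is $\mathcal{CN}(\kappa Y',v^*)$, where $v^*=\kappa p\nu+w\le2p$. Since $\mathbb E[B^*|V]=\mathbb E[B|V]$, (F2) and the chain rule give

$$\begin{aligned}\frac{\|\tilde B\|^2}{2p}&\le D\big(B^*|V\,\|\,\mathcal{CN}(\kappa Y',v^*)\big)\\&=D\big(B^*|Y'\,\|\,\mathcal{CN}(\kappa Y',v^*)\big)+I(B^*;V|Y')\\&\le D(U\|\gamma)+\delta_3\le\delta_0+2\delta_1+\delta_3.\end{aligned} \tag{29}$$

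It remains to bound $\delta_0$. For each $i\ne j,k$, couple an independent copy of $X_i+W/\sqrt\nu$ optimally with a $\mathcal{CN}(0,p+1/\nu)$ vector. The differences are independent and have mean zero, so their squared norms add. This uses noise of total variance $(m-1)/\nu$. The remaining variance is
$$s-\frac{m-1}\nu\ge p\Big(\frac{\nu}{4\alpha}-\frac1{64\nu}\Big)\ge0.23\,p.$$
By (F3), $\delta_0\le\sum_{i\ne j,k}\varepsilon_i^2/(0.23\,p)$. Substituting into (29) proves (15). ∎
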